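\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coh}{\operatorname{Coh}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dbx}{D^{b}(X)}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\obeta}{{\overline{\beta}}}
\newcommand{\oalpha}{{\overline{\alpha}}}
\newcommand{\osigma}{{\overline{\sigma}}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\oP}{\overline{\mathcal{P}}}

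\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of higher DT/PT]{A short proof of the higher rank DT/PT
wall-crossing in Bridgeland stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jardim, Lo, Maciocia and Martinez showed that, on a threefold of Picard rank 1
and for coprime rank and degree, one passes from Gieseker stable sheaves to PT
stable objects by crossing one Bridgeland wall. We give a short proof which
treats both sides of the wall at once, by reducing Gieseker, PT and Bridgeland
stability to the sign of the same additive function. The proof identifies the
moduli spaces in both adjacent chambers. It needs neither the coprimality
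hypothesis nor the bound $s>1/3$ on the stability parameter.
\end{abstract}
\maketitle

\tableofcontents


\section{Introduction}

Let $X$ be a smooth complex projective threefold of Picard rank 1. Curves on
$X$ can be counted through their ideal sheaves, which gives the
Donaldson--Thomas (DT) invariants, or through the stable pairs of Pandharipande
and Thomas (PT), who conjectured a formula relating the two counts \cite{PT}.
For Calabi--Yau threefolds this formula is due to Toda \cite{Tod10} and
Stoppa--Thomas \cite{ST} at the level of Euler characteristics, and to
Bridgeland \cite{Bri11} in full.

Bayer \cite{Bay} described ideal sheaves and stable pairs as the stable objects
of two polynomial stability conditions, and this description makes sense in
every rank. Lo \cite{Lo1,Lo2} constructed moduli of PT semistable objects of
higher rank, and Toda \cite{Tod20} extended the DT/PT formula to coprime rank
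and degree. Under the same hypothesis, Jardim, Lo, Maciocia and Martinez
\cite[Main Theorem 1]{JLMM} proved that the Gieseker and PT moduli spaces are
related by one wall-crossing of Bridgeland stability conditions. Their theorem
has been applied to the projectivity of Bridgeland moduli spaces \cite{PaT} and
to rank 2 sheaves on $\mathbb{P}^3$ \cite{ABJR}. The purpose of this paper is
to give a simpler proof of it.

To state the result, assume that the construction of Bayer, Macr\`i and Toda
\cite{BMT} yields stability conditions
$\sigma_{\beta,\alpha,s}=(Z_{\beta,\alpha,s},\cala^{\beta,\alpha})$ on $X$; see
Section \ref{sec:Bsc} for the exact meaning. Write $\calg(w)$, $\calt(w)$ and
$\calm_{\beta,\alpha,s}(w)$ for the moduli spaces of objects of Chern character
$w$ which are, respectively, Gieseker semistable sheaves, PT semistable, and
$\sigma_{\beta,\alpha,s}$-semistable in $\cala^{\beta,\alpha}$. Given
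$v=(v_0,v_1,v_2,v_3)$ with $v_0>0$, let $\Theta_v$ be the hyperbola
$\Ima Z_{\beta,\alpha,s}(v)=0$ in the upper $(\beta,\alpha)$-plane, and let
$(\beta_v,\alpha_v)$ be the point where its left branch meets the largest tilt
wall for $v$. For a torsion-free sheaf $E$, let $Z_E$ be the largest
0-dimensional subsheaf of $E^{**}/E$, and let $E'\subset E^{**}$ be its
preimage.

\begin{mthm}{\rm [\textbf{= Theorem \ref{thm:main}}]}
Let $v_0>0$ and $s>0$, and let $(\obeta,\oalpha)\in\Theta_v$ satisfy
$\obeta<\beta_v$. For all $(\beta,\alpha)$ close enough to $(\obeta,\oalpha)$,
\[
\calm_{\beta,\alpha,s}(v)=\calg(v)\ \text{ below }\Theta_v,
\qquad
\calm_{\beta,\alpha,s}(-v)=\calt(-v)\ \text{ above }\Theta_v,
\]
and stable objects correspond to stable objects. Moving onto $\Theta_v$ from
the two sides induces morphisms
\[
\xymatrix{
\calg(v)\ar[dr]_{\gamma} & & \calt(-v)\ar[dl]^{\tau}\\
& \calm_{\obeta,\oalpha,s}(-v) &
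}
\]
with $\gamma(E)=\big[E'[1]\oplus Z_E\big]$ and
$\tau(A)=\big[\calh^{-1}(A)[1]\oplus\calh^0(A)\big]$.
\end{mthm}

We label each space by the Chern character of its objects, so the signs are
opposite to those in the diagram of \cite{JLMM}. Main Theorem 1 of that paper
is the case where $s>1/3$ and $v_0,v_1$ are coprime. Pavel and Tajakka
\cite[Section 1]{PaT} record the diagram as known only in the coprime case.

The idea of the proof is as follows. The semistable objects on the wall are the
two-term complexes $A$ with $\calh^{-1}(A)$ 2-Gieseker semistable and
$\calh^0(A)$ 0-dimensional. If $F\subset A$ has the same phase as $A$, then
$F\oplus A/F$ is again such a complex. Hence $\ch(F)$ is a multiple of $v$ plus
a multiple $\delta_3(F)$ of the class of a point. For any central charge,
whether $F$ destabilizes $A$ therefore depends only on the sign of
$\delta_3(F)$ and on how the phase of a point compares with that of $A$. There
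are two possible orders of these phases. One gives Gieseker stability and the
other gives PT stability.

In \cite{JLMM} the PT side and the Gieseker side are handled by different
arguments (Proposition 5.2 and Section 6 there), and PT objects are reached
through a theory of stable triples. The identification of the PT chamber
\cite[Theorem 7.4]{JLMM}, which is stated without coprimality, is deduced from
comparisons with vertical stability and with the large volume limit, together
with a global finiteness theorem for walls. None of these tools is needed here.
That finiteness theorem, Main Theorem 2 of \cite{JLMM}, is a separate result
which we neither use nor reprove. Our inputs are the foundational facts listed
in Section \ref{sec:BG}.

Several ingredients have precedents. When $(v_0,v_1,v_2)$ is primitive, the
Gieseker chamber can be obtained from Schmidt's comparison of tilt and
Bridgeland stability near $\Theta_v$ \cite[Theorem 6.1]{Sch}, and we share with
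him the strategy of deforming away from the hyperbola. The description of the
objects of phase 1 is known, see \cite[Proposition 3.2]{JM} and
\cite[Proposition 5.1]{JLMM}. The complexes $A$ above form the stack studied in
\cite[Section 3]{PaT}. Lo \cite{Lo2} showed that PT semistable objects have
this form, and characterized them in the coprime case. Lemma \ref{lem:local} is
a version of the standard argument for local finiteness of walls
\cite[Proposition 9.3]{Bri08}, \cite[Proposition 3.3]{BM}, and testing
stability with an additive weight goes back to King \cite{Kin}. We prove what
we need from these sources. Our contribution is the reduction of all three
notions of stability to a single weight.

Section \ref{sec:BG} collects definitions and the results we quote. Section
\ref{sec:W} expresses Gieseker and PT stability in terms of $\delta_3$. Section
\ref{sec:theta} describes Bridgeland stability on and near $\Theta_v$. The Main
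Theorem is proved in Section \ref{sec:wall}, which ends with two examples.


\section{Background material}\label{sec:BG}

\subsection{Notation}

Let $H$ be the ample generator of the numerical divisor classes on $X$. We
write $\ch_i$ for the number $H^{3-i}\ch_i$, so the \emph{class} $\ch(F)$ of
$F\in\dbx$ lies in the lattice $\Z^2\times\frac12\Z\times\frac16\Z$. The same
convention applies to $\ch^\beta=e^{-\beta H}\ch$. The class of a point is
$\pt=(0,0,0,1)$, and $\mu(w)=w_1/w_0$. Cohomology sheaves are denoted by
$\calh^i$. The zero sheaf counts as both torsion-free and 0-dimensional.

A class $v$ with $v_0>0$ is fixed throughout. We set
\[
\delta_i(F):=\ch_i(F)-\frac{v_i}{v_0}\ch_0(F),\qquad
\delta:=(\delta_1,\delta_2,\delta_3),\qquad
\delta_{\le2}:=(\delta_1,\delta_2).
\]
These functions are additive on exact triangles and vanish on multiples of $v$.
Tuples are ordered lexicographically. For a torsion sheaf $T$ we have
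\begin{equation}\label{eq:torsion}
\delta_{\le2}(T)\ge0,\quad\text{with equality if and only if $T$ is
0-dimensional,}
\end{equation}
and in the latter case $\delta_3(T)=\length(T)$. In statements about
(semi)stability, the inequality in parentheses refers to semistability.

\subsection{Stability for sheaves}

As $X$ has Picard rank 1, Riemann--Roch shows that reduced Hilbert polynomials
are ordered in the same way as the triples $(\ch_1,\ch_2,\ch_3)/\ch_0$. So a
torsion-free sheaf $E$ of class $v$ is Gieseker (semi)stable if and only if
$\delta(C)<(\le)\,0$ for all subsheaves $0\ne C\subsetneq E$. It suffices to
check those with $E/C$ torsion-free \cite[Proposition 1.2.6]{HL}. Ignoring
$\ch_3$ gives the notion of \emph{2-Gieseker semistability}.

Let $\cals$ be the category of torsion-free sheaves $B$ such that
\[
\delta_{\le2}(B)=0\qquad\text{and}\qquad
\delta_{\le2}(C)\le0\ \text{ for all }C\subset B .
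\]
Its nonzero objects are the 2-Gieseker semistable sheaves with
$\delta_{\le2}=0$. By \eqref{eq:torsion}, we may replace ``torsion-free'' in
this definition by ``without nonzero 0-dimensional subsheaves''.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item $B_1\oplus B_2\in\cals$ if and only if $B_1,B_2\in\cals$.
\item Let $0\to C\to B\to D\to P$ be an exact sequence of sheaves with
$B\in\cals$, $\delta_{\le2}(C)=0$ and $P$ 0-dimensional. If $D$ has no nonzero
0-dimensional subsheaf, then $C,D\in\cals$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $B_1\oplus B_2\in\cals$, the two values $\delta_{\le2}(B_i)$ are
nonpositive with sum zero. So they vanish, and $B_i\in\cals$. For the converse,
a subsheaf of $B_1\oplus B_2$ is an extension of a subsheaf of $B_2$ by a
subsheaf of $B_1$.

(2) The claim for $C$ is immediate. Every subsheaf of $D$ has the same
$\delta_{\le2}$ as its preimage in $B$, which gives the claim for $D$.
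\end{proof}

\subsection{Tilt and Bridgeland stability}\label{sec:Bsc}

We recall the definitions of \cite{BMT,BMS}. The heart $\coh^\beta(X)$ consists
of the complexes with cohomology in degrees $-1$ and $0$ such that the
Harder--Narasimhan (HN) slopes $\mu$ are at most $\beta$ for $\calh^{-1}$ and
greater than $\beta$ for $\calh^0$. Division by zero gives $+\infty$.
\emph{Tilt stability} is stability in $\coh^\beta(X)$ for the slope
\[
\nu_{\beta,\alpha}:=\frac{\rho_{\beta,\alpha}}{\ch_1^\beta},
\qquad\text{where}\quad
\rho_{\beta,\alpha}:=\ch_2^\beta-\frac{\alpha^2}{2}\ch_0,\quad\alpha>0 .
\]
Thus $\rho_{\beta,\alpha}(v)$ vanishes on $\Theta_v$, is positive below it, and
is negative above it.

Let $w_0>0$. We only work in the region $\beta<\mu(w)$. A point there lies on
an (actual) \emph{tilt wall} for $w$ if there are tilt semistable objects $F,G$
of equal slope with $\ch(F)+\ch(G)=w$ and with $\ch_{\le2}(F)$ not proportional
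to $(w_0,w_1,w_2)$. We use three standard facts.

\begin{itemize}
\item[(T1)] The tilt walls for $w$ are nested semicircles centered on the
$\beta$-axis, with top points on $\Theta_w$. If there are any, there is a
largest one. The tilt semistable objects of class $w$ do not change along a
path which avoids the walls. See \cite{Sch} and \cite[Section 4]{BBF}.
\item[(T2)] An object of class $w$ lies in $\coh^\beta(X)$ and is
$\nu_{\beta,\alpha}$-semistable for all $\alpha\gg0$ if and only if it is a
2-Gieseker semistable sheaf. See \cite[Proposition 14.2]{Bri08} and
\cite[Proposition 4.8]{BBF}.
\item[(T3)] If $P\in\coh^\beta(X)$, then $\ch_1^\beta(P)\ge0$. If
$\ch_1^\beta(P)=0$, then $\rho_{\beta,\alpha}(P)\ge0$, with equality only when
$P$ is a 0-dimensional sheaf. See \cite[Lemma 3.2.1]{BMT} and its proof.
\end{itemize}
The point $(\beta_v,\alpha_v)$ is the top of the largest tilt wall for $v$. If
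there is no wall, we put $\beta_v=\mu(v)$.

The heart $\cala^{\beta,\alpha}$ consists of the objects $A$ which fit into an
exact triangle
\begin{equation}\label{eq:tilt}
B[1]\to A\to P,\qquad B,P\in\coh^\beta(X),
\end{equation}
where the HN slopes $\nu_{\beta,\alpha}$ are nonpositive for $B$ and positive
for $P$. For $s>0$ put
\[
Z_{\beta,\alpha,s}:=-\ch_3^\beta+\Big(s+\frac16\Big)\alpha^2\ch_1^\beta
+i\rho_{\beta,\alpha}.
\]
Our assumption on $X$ is that the pairs
$\sigma_{\beta,\alpha,s}=(Z_{\beta,\alpha,s},\cala^{\beta,\alpha})$ form a
continuous family of Bridgeland stability conditions with the support property.
This follows from the generalized Bogomolov--Gieseker inequality
\cite[Theorem 8.2 and Proposition 8.10]{BMS}, which is the standing hypothesis
of \cite{JLMM}. We need it only near the point $(\obeta,\oalpha)$ under study.

Fix $s$. We abbreviate $\sigma_{\beta,\alpha,s}$ to $\sigma$, with central
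charge $Z$ and slicing $\calp$, so that $\cala^{\beta,\alpha}=\calp(0,1]$. At
$(\obeta,\oalpha)$ we write $\osigma$, $\oZ$ and $\oP$. The support property
and continuity \cite[Section 6]{Bri07} give the following.

\begin{itemize}
\item[(B1)] There is $c>0$ such that $\|\ch(F)\|\le c\,|\oZ(F)|$ for every
$\osigma$-semistable $F$.
\item[(B2)] Given $\eta>0$, for $(\beta,\alpha)$ close enough to
$(\obeta,\oalpha)$ and for all $\phi\in\R$ we have
$\calp(\phi)\subset\oP(\phi-\eta,\phi+\eta)$ and
$\oP(\phi)\subset\calp(\phi-\eta,\phi+\eta)$.
\end{itemize}

\subsection{Polynomial stability}

Let $\Ap$ be the heart of complexes with cohomology in degrees $-1$ and $0$
such that $\dim\calh^0\le1$ and $\calh^{-1}$ has no nonzero subsheaf of
dimension at most $1$. Choose complex numbers $z_i$ such that
$z_0,z_1,-z_2,-z_3$ lie in the upper half-plane and
\begin{equation}\label{eq:order}
\arg(-z_2)>\arg(z_0)>\arg(-z_3)>\arg(z_1),
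\end{equation}
and put $Y_m:=\sum_{i=0}^3z_im^i\ch_{3-i}$. Following \cite[Section 6]{Bay}, an
object $A\in\Ap$ is \emph{PT (semi)stable} if each subobject
$0\ne F\subsetneq A$ in $\Ap$ satisfies $\arg Y_m(F)<(\le)\arg Y_m(A)$ for
$m\gg0$.

If $\ch(A)=-v$, subtracting a real multiple of $Y_m(A)$ from $Y_m(F)$ gives
\[
\Ima\frac{Y_m(F)}{Y_m(A)}
=\Ima\frac{z_2\delta_1(F)m^2+z_1\delta_2(F)m+z_0\delta_3(F)}
{-z_3v_0m^3+O(m^2)} .
\]
By \eqref{eq:order}, the imaginary part of $z_i/(-z_3)$ is negative for $i=2,1$
and positive for $i=0$. So $A$ is PT (semi)stable if and only if
\begin{equation}\label{eq:PT}
\big(\delta_1(F),\delta_2(F),-\delta_3(F)\big)>(\ge)\,0
\quad\text{for all }0\ne F\subsetneq A\text{ in }\Ap .
\end{equation}

\subsection{Moduli spaces}\label{sec:moduli}

For each of our notions of stability, a family over a scheme $S$ of finite type
is an $S$-perfect complex on $X\times S$ whose derived fibres at closed points
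are semistable of the given class. An inclusion or equality between sets of
semistable objects is therefore an inclusion or equality of moduli stacks.

By \emph{moduli space} we mean the good moduli space of the stack. It is
universal for morphisms to algebraic spaces \cite[Theorem 6.6]{Alp}. For
Gieseker stability it is the usual projective scheme. For
$\sigma_{\beta,\alpha,s}$ it exists by \cite{PiT} and \cite[Section 7]{AHLH}
(see also \cite[Theorem 21.24]{BLM}), and its closed points are the
S-equivalence classes $[A]$. For PT stability it is the coarse moduli space of
\cite{Lo2} when all semistable objects are stable. In general its existence
will follow from Theorem \ref{thm:main}(2).


\section{Gieseker and PT stability}\label{sec:W}

Let $\calw\subset\dbx$ be the full subcategory of complexes $A$ such that
$\calh^{-1}(A)\in\cals$, the sheaf $\calh^0(A)$ is 0-dimensional, and all other
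cohomology sheaves vanish. It is contained in $\Ap$, and $\delta_{\le2}$
vanishes on it. By Lemma \ref{lem:S}(1) it is closed under direct sums and
direct summands.

\begin{definition}
A \emph{decomposition} of $A\in\calw$ is an exact triangle $F\to A\to G$ with
$F$ and $G$ nonzero objects of $\calw$. For $\epsilon\in\R$, an object $A$ of
class $-v$ is \emph{$\epsilon$-(semi)stable} if $A\in\calw$ and
\[
\epsilon\,\delta_3(F)>(\ge)\,0\qquad
\text{for every decomposition }F\to A\to G .
\]
\end{definition}

\begin{proposition}\label{prop:sign}
Let $A\in\dbx$ have class $-v$.
\begin{enumerate}
\item For $\epsilon>0$, $A$ is $\epsilon$-(semi)stable if and only if $A[-1]$
is a Gieseker (semi)stable sheaf.
\item For $\epsilon<0$, $A$ is $\epsilon$-(semi)stable if and only if it is PT
(semi)stable.
\end{enumerate}
\end{proposition}

\begin{proof}
An exact triangle $F\to A\to G$ with terms in $\Ap$ gives an exact sequence
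\begin{equation}\label{eq:les}
0\to\calh^{-1}(F)\to\calh^{-1}(A)\to\calh^{-1}(G)\to
\calh^0(F)\to\calh^0(A)\to\calh^0(G)\to0 ,
\end{equation}
and we have
\begin{equation}\label{eq:deltaF}
\delta(F)=\delta\big(\calh^0(F)\big)-\delta\big(\calh^{-1}(F)\big).
\end{equation}

(1) Let $A$ be $\epsilon$-(semi)stable. If $\calh^0(A)\ne0$, then
$\calh^{-1}(A)[1]\to A\to\calh^0(A)$ is a decomposition whose first term has
$\delta_3=-\length\calh^0(A)<0$, a contradiction. So $A=E[1]$ with $E\in\cals$.
Let $0\ne C\subsetneq E$ have torsion-free quotient. Either
$\delta_{\le2}(C)<0$, or $\delta_{\le2}(C)=0$. In the second case
$C[1]\to A\to(E/C)[1]$ is a decomposition by Lemma \ref{lem:S}(2), so
$\delta_3(C)<(\le)\,0$. Hence $E$ is Gieseker (semi)stable.

Conversely, let $A=E[1]$ with $E$ Gieseker semistable. Then $A\in\calw$. Take a
decomposition and put $C=\calh^{-1}(F)\subset E$. Since $\delta_{\le2}(C)=0$,
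we have $\delta_3(C)\le0$, and \eqref{eq:deltaF} gives $\delta_3(F)\ge0$. If
$E$ is stable, equality forces $\calh^0(F)=0$ and $C\in\{0,E\}$. Then $F=0$ or
$G=0$, which is excluded.

(2) We first show that a PT semistable $A$ lies in $\calw$. Put
$B=\calh^{-1}(A)$. If $C\subset B$ has torsion-free quotient, then $C[1]$ is a
subobject of $A$ in $\Ap$, so $\delta_{\le2}(C)\le0$ by \eqref{eq:PT}. By
\eqref{eq:torsion}, saturating a subsheaf does not decrease $\delta_{\le2}$, so
this inequality holds for all $C\subset B$. In particular
\[
0\ge\delta_{\le2}(B)=\delta_{\le2}\big(\calh^0(A)\big)\ge0 .
\]
Thus $B\in\cals$ and $\calh^0(A)$ is 0-dimensional.

Now let $A\in\calw$, and let $0\to F\to A\to G\to0$ be exact in $\Ap$ with
$F,G\ne0$. We have $\delta_{\le2}(\calh^0(F))\ge0$ by \eqref{eq:torsion}, and
$\delta_{\le2}(\calh^{-1}(F))\le0$ because $\calh^{-1}(A)\in\cals$. If either
inequality is strict, then $\delta_{\le2}(F)>0$ and $F$ satisfies
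\eqref{eq:PT} strictly. Otherwise $\calh^0(F)$ is 0-dimensional, and Lemma
\ref{lem:S}(2) applied to \eqref{eq:les} shows that $F,G\in\calw$. So
\eqref{eq:PT} only has to be checked on decompositions. Every decomposition is
a short exact sequence in $\Ap$, and for it \eqref{eq:PT} reads
$-\delta_3(F)>(\ge)\,0$.
\end{proof}


\section{Stability on and near the $\Theta$ curve}\label{sec:theta}

From now on $(\obeta,\oalpha)\in\Theta_v$ and $\obeta<\beta_v$. In particular
$\obeta<\mu(v)$, that is, $\ch_1^\obeta(v)>0$.

\begin{lemma}\label{lem:tilt}
Let $n\ge0$ be an integer. An object of class $v+n\,\pt$ is a
$\nu_{\obeta,\oalpha}$-semistable object of $\coh^\obeta(X)$ if and only if it
belongs to $\cals$.
\end{lemma}

\begin{proof}
On the left branch of $\Theta_v$, $\alpha$ increases as $\beta$ decreases. So
the ray $\{\obeta\}\times[\oalpha,\infty)$ lies above all tilt walls for $v$.
By (T1) and (T2), it is enough to show that a point on a tilt wall for
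$v+n\,\pt$ is also on a tilt wall for $v$.

Let $F,G$ define the former wall at $(\beta,\alpha)$. One of them, say $F$, has
positive rank. Then $\calh^0(F)$ surjects onto the structure sheaf $P$ of $n$
distinct points, and the kernel still has all its HN slopes greater than
$\beta$. So $F\to P$ is surjective in $\coh^\beta(X)$. Its kernel $F_0$ is a
subobject of $F$ with the same $\ch_{\le2}$, hence is tilt semistable of the
same slope. The pair $F_0,G$ defines a wall for $v$.
\end{proof}

\begin{proposition}\label{prop:wall}
An object $A$ of class $-v$ lies in $\oP(1)$ if and only if it lies in $\calw$.
In that case its decompositions are exactly the short exact sequences
$0\to F\to A\to G\to0$ in $\oP(1)$ with $F,G\ne0$. No object of $\oP(1)$ has
class $v$.
\end{proposition}

\begin{proof}
The category $\oP(1)$ consists of the objects of $\cala^{\obeta,\oalpha}$ on
which $\rho:=\rho_{\obeta,\oalpha}$ vanishes. In \eqref{eq:tilt} we have
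$\rho(A)=\rho(P)-\rho(B)$. Every HN factor of $B$ has $\rho\le0$. By (T3),
every HN factor of $P$ has $\rho\ge0$, with equality only for 0-dimensional
sheaves. Hence $A\in\oP(1)$ if and only if there is a triangle $B[1]\to A\to P$
in which $B$ is zero or tilt semistable of slope $0$, and $P$ is a
0-dimensional sheaf.

Such an $A$ has $\ch_1^\obeta(A)\le0$, so its class is not $v$. If $A$ has
class $-v$, then $B$ has class $v+\length(P)\,\pt$, whose tilt slope is $0$.
The first claim now follows from Lemma \ref{lem:tilt}.

Finally, if $F\to A\to G$ is an exact triangle, then $F\oplus G$ also has class
$-v$. Both $\oP(1)$ and $\calw$ are closed under sums and summands, so
\[
F,G\in\oP(1)\iff F\oplus G\in\oP(1)\iff F\oplus G\in\calw\iff F,G\in\calw .
\qedhere
\]
\end{proof}

The next lemma uses nothing about $X$ beyond (B1) and (B2).

\begin{lemma}\label{lem:local}
Let $u$ be a class with $\oZ(u)\in\R_{<0}$, and put
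$h_\sigma(F):=\Ima\big(Z(F)/Z(u)\big)$. If $\sigma$ is close enough to
$\osigma$, the following are equivalent for every $A$ of class $u$:
\begin{itemize}
\item[(a)] $A$ is $\sigma$-(semi)stable with phase in $(\frac12,\frac32)$;
\item[(b)] $A\in\oP(1)$, and $h_\sigma(F)<(\le)\,0$ for all
$0\ne F\subsetneq A$ in $\oP(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an exact triangle $F\to A\to G$ a \emph{test} for $A$ if $F$ and $G$ are
nonzero objects of $\oP(\frac34,\frac54)$. Summing (B1) over the HN factors of
$F$, and using $\Rea\oZ(G)<0$, we get
\[
\|\ch(F)\|\le-\sqrt2\,c\,\Rea\oZ(F)\le\sqrt2\,c\,|\oZ(u)| .
\]
So only finitely many classes $\ch(F)$ occur in tests for objects of class $u$.
Take $\sigma$ so close to $\osigma$ that (B2) holds with $\eta=\frac18$, that
$Z(u)\in\R_{>0}\,e^{i\pi\phi}$ with $|\phi-1|<\frac18$, and that in every test
\begin{equation}\label{eq:samesign}
h_\sigma(F)\text{ has the same sign as }h_\osigma(F)
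\text{ whenever }h_\osigma(F)\ne0 .
\end{equation}

Under either (a) or (b) we have
\begin{equation}\label{eq:narrow}
A\in\calp\big(\tfrac78,\tfrac98\big)\subset\oP\big(\tfrac34,\tfrac54\big)
\subset\calp\big(\tfrac12,\tfrac32\big].
\end{equation}
For such $A$ and for $\sigma'\in\{\sigma,\osigma\}$, we claim that $A$ is
$\sigma'$-(semi)stable if and only if $h_{\sigma'}(F)<(\le)\,0$ in all tests
for $A$. Indeed, a test is a short exact sequence in the heart of $\sigma'$
with phases in $(\frac12,\frac32]$, and $h_{\sigma'}(F)$ has the sign of the
phase of $F$ minus the phase of $A$. This gives one direction. For the other,
take the first step of the HN filtration of $A$ if $A$ is not semistable, or a
proper nonzero subobject of the same phase if $A$ is strictly semistable. By
\eqref{eq:narrow} this is a test, with $h_{\sigma'}>0$ or $h_{\sigma'}=0$
respectively.

By the claim and \eqref{eq:samesign}, (a) implies $A\in\oP(1)$. Assume then
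that $A\in\oP(1)$, so that $h_\osigma\le0$ in all tests. Those with
$h_\osigma<0$ have $h_\sigma<0$. Those with $h_\osigma=0$ are exactly the short
exact sequences in $\oP(1)$ with nonzero ends. The claim for $\sigma$ now says
that (a) and (b) are equivalent.
\end{proof}


\section{DT/PT wall-crossing}\label{sec:wall}

\begin{theorem}\label{thm:main}
Let $v_0>0$ and $s>0$, and let $(\obeta,\oalpha)\in\Theta_v$ satisfy
$\obeta<\beta_v$. There is a neighbourhood $U$ of $(\obeta,\oalpha)$ such that:
\begin{enumerate}
\item For $(\beta,\alpha)\in U$ below $\Theta_v$, the
$\sigma_{\beta,\alpha,s}$-(semi)stable objects of class $v$ in
$\cala^{\beta,\alpha}$ are the Gieseker (semi)stable sheaves of class $v$. Thus
$\calm_{\beta,\alpha,s}(v)=\calg(v)$.
\item For $(\beta,\alpha)\in U$ above $\Theta_v$, the
$\sigma_{\beta,\alpha,s}$-(semi)stable objects of class $-v$ in
$\cala^{\beta,\alpha}$ are the PT (semi)stable objects of class $-v$. Thus
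$\calm_{\beta,\alpha,s}(-v)=\calt(-v)$.
\item The assignments $E\mapsto E[1]$ and $A\mapsto A$ induce morphisms
\[
\calg(v)\xrightarrow{\ \gamma\ }\calm_{\obeta,\oalpha,s}(-v)
\xleftarrow{\ \tau\ }\calt(-v)
\]
with $\gamma(E)=\big[E'[1]\oplus Z_E\big]$ and
$\tau(A)=\big[\calh^{-1}(A)[1]\oplus\calh^0(A)\big]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $\oZ(-v)$ is real. Suppose first that it is negative, and apply
Lemma \ref{lem:local} with $u=-v$. The class of any $F\in\calw$ is a real
multiple of $v$ plus $\delta_3(F)\,\pt$. Since $Z(\pt)=-1$, we obtain
\[
h_\sigma(F)=\Ima\frac{\delta_3(F)}{Z(v)}
=-\frac{\rho_{\beta,\alpha}(v)\,\delta_3(F)}{|Z(v)|^2}.
\]
By Proposition \ref{prop:wall}, condition (b) of the lemma therefore says that
$A$ is $\epsilon$-(semi)stable for $\epsilon=\rho_{\beta,\alpha}(v)$.

Below $\Theta_v$ we have $\epsilon>0$, and the phase in (a) is greater than
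$1$. So (a) says that $A[-1]$ is a (semi)stable object of
$\cala^{\beta,\alpha}$. Above $\Theta_v$ we have $\epsilon<0$, the phase is
less than $1$, and (a) says the same of $A$ itself. Parts (1) and (2) now
follow from Proposition \ref{prop:sign}.

By Propositions \ref{prop:sign} and \ref{prop:wall}, shifts $E[1]$ of Gieseker
semistable sheaves of class $v$ and PT semistable objects of class $-v$ lie in
$\oP(1)$. This gives morphisms of stacks, and hence the morphisms $\gamma$ and
$\tau$ by the universal property in Section \ref{sec:moduli}. Lemma
\ref{lem:S}(2), applied to $0\to E\to E'\to Z_E\to0$ with $C=0$, shows that
$E'\in\cals$. So all terms of the exact triangles
\[
Z_E\to E[1]\to E'[1]\qquad\text{and}\qquad
\calh^{-1}(A)[1]\to A\to\calh^0(A)
\]
lie in $\calw$. By Proposition \ref{prop:wall} these are short exact sequences
in $\oP(1)$, so each middle term is S-equivalent to the sum of the outer terms.
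This proves (3).

Suppose finally that $\oZ(-v)\ge0$. We check that all the spaces in the
statement are empty. No object of $\oP(1)$ has class $-v$. By Propositions
\ref{prop:wall} and \ref{prop:sign}, the three spaces in (3) are then empty.
If $\oZ(v)=0$, no object of class $\pm v$ is $\sigma$-semistable for $\sigma$
near $\osigma$: by (B2) the $\osigma$-phases of such an object would lie in an
interval of length less than $1$, forcing $\oZ(v)\ne0$. If $\oZ(v)<0$, Lemma
\ref{lem:local} with $u=v$ would place a shift of such an object in $\oP(1)$
with class $v$, contradicting Proposition \ref{prop:wall}.
\end{proof}

\subsection{First example: coprime rank and degree}

Suppose that the rank and degree of $v$ are coprime. Then every sheaf in
$\cals$ with $\ch_0=v_0$ is $\mu$-stable, hence indecomposable. For a
decomposition $F\to A\to G$ of an object of class $-v$, this applies to
$\calh^{-1}(F)\oplus\calh^{-1}(G)$. So one of $F$ and $G$ is a 0-dimensional
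sheaf, and $\delta_3(F)$ equals $\length(F)$ or $-\length(G)$ accordingly. The
Gieseker side thus forbids 0-dimensional quotients in $\oP(1)$, and the PT side
forbids 0-dimensional subobjects. As $\delta_3(F)$ never vanishes, all
semistable objects on either side are stable. This is the situation of
\cite[Main Theorem 1]{JLMM}.

\subsection{Second example: a class which is not coprime}

Let $X=\mathbb{P}^3$, let $C$ be a smooth conic, and let $L$ be a union of two
skew lines. Their ideal sheaves have classes $(1,0,-2,3)$ and $(1,0,-2,2)$. For
$v=(2,0,-4,5)$, the object $A=\cali_C[1]\oplus\cali_L[1]$ lies in $\calw$, and
its summands have $\delta_3=-\frac12$ and $\delta_3=\frac12$. So $A$ is
semistable on the wall and unstable on both sides. Since $C$ and $L$ are pure
curves, there is no nonzero morphism in either direction between $A$ and a
0-dimensional sheaf. In general, then, the criteria of the first example must
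be replaced by the weight $\delta_3$.


\end{document}
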